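\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Smoothness in the chord Minkowski problem]{Smoothness in the chord Minkowski problem\\ for $0<q<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the $q$th chord measure of a convex body, $0<q<1$, has a density lying between two positive constants, then the body is strictly convex and has $C^{1,\alpha}$ boundary, with $\alpha$ independent of the dimension. For $q\geq 9/10$, smooth positive densities give smooth solutions in every dimension.
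\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\R^n$, $n\geq2$, with Gauss map $\nu_K$. For $z\in\pa K$ and $v\in S^{n-1}$, let $\rho_{K,z}(v)=\max\{t\geq0: z+tv\in K\}$. For $q>0$, the $q$th \emph{chord measure} of $K$ is the Borel measure on $S^{n-1}$ given by
\[
F_q(K,\omega)=c_q\int_{\nu_K^{-1}(\omega)}V_K\,d\HH^{n-1},\qquad
V_K(z)=\int_{\{\rho_{K,z}>0\}}\rho_{K,z}^{\,q-1}\,d\HH^{n-1}.
\]
Here $c_q=2q/(n\omega_n)$ and $\omega_n$ is the volume of the unit ball. Lutwak, Xi, Yang and Zhang \cite{LXYZ} introduced this measure as the first variation of the integral of the $q$th power of the lengths of the chords of $K$. It is the surface area measure when $q=1$. For smooth bodies it tends, as $q\to0$, to a multiple of the area measure $S_{n-2}(K,\cdot)$, and this multiple is taken as the definition of $F_0(K,\cdot)$.

The chord Minkowski problem consists in finding a convex body with a prescribed chord measure. We consider the equation
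\begin{equation}\label{problem}
dF_q(K,\cdot)=f\,d\HH^{n-1}\quad\text{on $S^{n-1}$},\qquad 0<\tau_1\leq f\leq\tau_2,
\end{equation}
where $f$ is a Borel function. If $\pa K$ is smooth and has positive Gauss curvature $\kappa$, then \eqref{problem} reads
\begin{equation}\label{curvature}
f(\nu_K)\,\kappa=c_qV_K\quad\text{on $\pa K$}.
\end{equation}

Theorem~\ref{known} collects earlier results on \eqref{problem}, and Theorem~\ref{main} contains the new ones. In Theorem~\ref{known}, (i) is due to Lutwak, Xi, Yang and Zhang \cite{LXYZ}. For (ii), which holds in a wider range of $q$, see Li, Wan and Zhang \cite{LWZ} and Liu, Lu and Sun \cite{LLS}. Assertion (iii) is due to Caffarelli \cite{Caf90a,Caf90b,Caf91}, after the work of Nirenberg \cite{Nir}, Cheng and Yau \cite{CY} and Pogorelov \cite{Pog} on smooth data.

\begin{theorem}[\cite{LXYZ,LWZ,LLS,Caf90a,Caf90b,Caf91}]\label{known}
Let $n\geq2$ and $0<q\leq1$.
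\begin{enumerate}[(i)]
\item Equation \eqref{problem} has a solution if and only if $\int_{S^{n-1}}vf(v)\,d\HH^{n-1}(v)=o$.
\item The solution is unique up to translation.
\item If $q=1$, then the solution is strictly convex and its boundary is $C^{1,\alpha}$ for some $\alpha>0$. If moreover $f\in C^{k,\gamma}$, where $k\geq0$ and $0<\gamma<1$, then the boundary is $C^{k+2,\gamma}$.
\end{enumerate}
\end{theorem}

The question of regularity for chord Minkowski problems is raised in the survey of Huang, Yang and Zhang \cite[Section~7.2]{HYZ}. When $q>1$, the function $V_K$ is a Riesz potential of $K$. It lies between positive constants for every convex body, so Theorem~\ref{known}~(iii) gives strict convexity and $C^{1,\alpha}$ regularity at once. Hu, Huang and Lu \cite{HHL} studied the boundary regularity of such potentials and constructed smooth solutions of the chord log-Minkowski problem.

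The range $0<q<1$ is of a different nature. There $V_K$ is a multiple of the fractional mean curvature of order $1-q$, in the sense of Caffarelli, Roquejoffre and Savin \cite{CRS}, and \eqref{problem} is the Minkowski problem for the fractional perimeter. The right-hand side of \eqref{curvature} is an operator of order $2-q>1$, and it may be infinite even on a $C^1$ boundary. To our knowledge, no regularity theorem for weak solutions in this range has appeared in the literature.

\begin{theorem}\label{main}
Let $n\geq2$ and $0<q<1$, and let $K$ be a solution of \eqref{problem}.
\begin{enumerate}[(i)]
\item $K$ is strictly convex.
\item $\pa K$ is $C^{1,\alpha}$ for some $\alpha>0$ that depends only on $q$ and $\tau_2/\tau_1$, and in particular not on $n$.
\item If $q\geq\frac9{10}$ and $f\in C^{k,\gamma}(S^{n-1})$, where $k\geq0$ and $0<\gamma<1$, then $\pa K$ is $C^{k+2,\gamma}$ and has positive Gauss curvature.
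\end{enumerate}
\end{theorem}

Assertion (ii) does not extend to $q=0$, as Example~\ref{lens} shows. Assertion (iii) solves the problem of higher regularity in all dimensions, but only for part of the range of $q$. We do not decide whether it holds for $0<q<9/10$, and the number $9/10$ is not claimed to be optimal. By Proposition~\ref{bootstrap}, it would suffice to prove that $\pa K$ is $C^{1,\alpha}$ for some $\alpha>1-q$.

Throughout the paper we write
\[
s=1-q\in(0,1),\qquad d=n-1.
\]
For a convex Lipschitz function $u$ on $\R^d$, let
\[
\LL u(x)=\frac12\int_{\R^d}\frac{u(x+y)+u(x-y)-2u(x)}{\|y\|^{d+1+s}}\,dy\in[0,\infty].
\]
Lemma~\ref{transfer} turns \eqref{problem} locally into
\begin{equation}\label{model}
\det D^2u=\varphi,\qquad \tau(b+\LL u)\leq\varphi\leq\Lambda\tau(b+\LL u)\quad\text{in $\Om$},
\end{equation}
in the sense of Alexandrov. Here $\Om$ is an open ball, and $\tau,b>0$ and $\Lambda\geq1$ are constants. Claims (ii) and (iii) of Theorem~\ref{main} rest on the following statement.

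\begin{prop}\label{holder}
Let $u$ be a convex Lipschitz function on $\R^d$ that satisfies \eqref{model} and is strictly convex in $\Om$. Then $u\in C^{1,\alpha}_{\rm loc}(\Om)$ for some $\alpha>0$ depending only on $q$ and $\Lambda$. If $q\geq\frac9{10}$ and $\Lambda\leq1.005$, then one can take $\alpha=\frac5{49}$, which is larger than $s$.
\end{prop}

To prove it, we compare $u$ with an average of its Gaussian regularizations at all scales below $R$. Suppose that the $C^{1,\alpha}$ estimate fails, and look at the point and the scale where it fails most. There the Hessians being averaged are far from equal, so averaging increases the determinant by a definite factor. It also causes a loss, since $\LL u$ may be smaller nearby. Convexity of $u$ bounds this loss independently of the dimension, and the gain wins. This contradicts the comparison principle.

Several ideas in this argument have earlier sources. Caffarelli \cite{Caf00} and Kolesnikov \cite{Kol} obtained dimension-free estimates for optimal transport by applying the maximum principle to second differences. Maximizing over the point and the scale together is in the spirit of Ishii and Lions \cite{IL}. The bound on the loss is a variant of the inequality of Li and Yau \cite{LY}. For Claim (i) we verify a doubling condition and then use Caffarelli's localization argument \cite{Caf90a,Caf91}, following the strategy of Jerison \cite{Jer} for the capacitary Minkowski problem.

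Theorem~\ref{main} also applies to the $L_p$ version of the problem, whose case $p=0$ is the chord log-Minkowski problem of \cite{LXYZ}. We write $h_K$ for the support function of $K$.

\begin{corollary}\label{Lp}
Let $0<q<1$ and $p\in\R$. Suppose that the origin is interior to $K$ and that $h_K^{1-p}dF_q(K,\cdot)=f\,d\HH^{n-1}$, where $f$ lies between positive constants. Then $K$ is strictly convex and $\pa K$ is $C^{1,\alpha}$ for some $\alpha>0$. If $q\geq\frac9{10}$ and $f\in C^{k,\gamma}$, where $k\geq 0$ and $0<\gamma<1$, then $\pa K$ is $C^{k+2,\gamma}$ and has positive Gauss curvature.
\end{corollary}

Section~\ref{sec-prelim} lists the standard facts that we need. Section~\ref{sec-euclid} is devoted to \eqref{model} and ends with the proof of Proposition~\ref{holder}. Claims (i) and (ii) of Theorem~\ref{main} are proved in Section~\ref{sec-low}, and Claim (iii) and Corollary~\ref{Lp} in Section~\ref{sec-high}.

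\section{Notation and preliminaries}\label{sec-prelim}

We write $o$ for the origin, $B(x,r)$ for an open ball and $|E|$ for Lebesgue measure. For non-integer $\gamma>0$, the symbol $C^\gamma$ stands for the H\"older space $C^{\lfloor\gamma\rfloor,\gamma-\lfloor\gamma\rfloor}$. A convex body is a compact convex set with interior points. See Schneider \cite{Sch} for convex bodies and Figalli \cite{Fig} for Monge-Amp\`ere equations.

Suppose that $K$ has a unique supporting half-space $T_z\supset K$ at $z\in\pa K$, which is the case for $\HH^{n-1}$ almost all $z$. Polar coordinates centred at $z$ give
\begin{equation}\label{Vintegral}
V_K(z)=s\int_{T_z\setminus K}\|X-z\|^{-n-s}\,dX.
\end{equation}

The Monge-Amp\`ere measure of a convex function $u$ on $\R^d$ is $\mu_u(E)=|\pa u(E)|$, where $\pa u$ is the subdifferential. The equation $\det D^2u=\varphi$ holds in the sense of Alexandrov if $d\mu_u=\varphi\,dx$. The inequalities in \eqref{model} are required almost everywhere. We use four known facts.

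\begin{enumerate}[(a)]
\item The distributional Hessian $D^2u$ is a measure with values in the positive semidefinite matrices. If $A$ is the density of its absolutely continuous part, then $\det A$ is the density of the absolutely continuous part of $\mu_u$.
\item Let $u,w$ be convex and let $E$ be bounded and open. If $u\leq w$ in $E$ and $u=w$ on $\pa E$, then $\mu_w(E)\leq\mu_u(E)$.
\item (Alexandrov's estimate.) If a convex function $w$ vanishes on the boundary of an open convex set $S\subset B(o,d)$, then
$|w(x)|^d\leq C_d\operatorname{dist}(x,\pa S)\,\mu_w(S)$ for $x\in S$.
\item (Caffarelli \cite{Caf90b} and Schauder theory.) If $u$ is strictly convex and $\det D^2u=\varphi$ in an open set, where $\varphi\in C^\gamma_{\rm loc}$ is positive and $\gamma>0$ is not an integer, then $u\in C^{2+\gamma}_{\rm loc}$.
\end{enumerate}

The function $B\mapsto\log\det B-\log\tr B$ is concave on positive definite matrices (compare Marcus and Lopes \cite{ML}). Indeed, its second derivative in the direction of a symmetric matrix $Y$ is $-\tr(Z^2)+(\tr (BZ)/\tr B)^2$, where $Z=B^{-1/2}YB^{-1/2}$, and $|\tr(BZ)|/\tr B$ is at most the operator norm of $Z$.

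Next we introduce the Gaussian regularizations. Let $\xi$ be a standard Gaussian vector in $\R^d$. For a convex Lipschitz function $u$ and $r>0$, put
\[
u_r(x)=\E\,u(x+r\xi),\qquad B_r(x)=D^2u_r(x),\qquad m(x,r)=\pa_ru_r(x).
\]
Differentiation and Gaussian integration by parts give
\begin{equation}\label{gauss}
B_r=\E\,D^2u(x+r\xi),\qquad m=r\tr B_r,\qquad \pa_rm=\E\langle D^2u(x+r\xi)\xi,\xi\rangle.
\end{equation}
An expectation containing $D^2u$ means the integral of the corresponding Gaussian weight against the measure $D^2u$. Such identities follow from the smooth case by mollification. Thus $m$ is bounded, non-negative and non-decreasing in $r$, and it is positive unless $u$ is affine.

We have $u_r(x)-u(x)=\int_0^rm(x,t)\,dt$. Hence Tonelli's theorem gives
\begin{equation}\label{H}
H(x):=\int_0^\infty \frac{m(x,r)}{r^{1+s}}\,dr
=(1+s)\int_0^\infty\frac{u_r(x)-u(x)}{r^{2+s}}\,dr=c_{d,s}\,\LL u(x)
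\end{equation}
for a constant $c_{d,s}>0$. Since $u$ is Lipschitz, the measure $\Delta u$ has uniformly bounded mass on unit balls. So $\int_{B(y,1)}m(x,r)\,dx\leq C\min\{r,1\}$, and therefore
\begin{equation}\label{Hlocal}
\sup_{y\in\R^d}\int_{B(y,1)}H\,dx<\infty.
\end{equation}

\section{Nonlocal Monge-Amp\`ere equations in Euclidean space}\label{sec-euclid}

We begin by passing from \eqref{problem} to \eqref{model}.

\begin{lemma}\label{transfer}
Let $K$ solve \eqref{problem} and let $z_0\in\pa K$. Choose orthonormal coordinates in $\R^n=\R^d\times\R$ with origin $z_0$, such that the positive $x_n$-axis meets the interior of $K$. Then $K$ coincides near $z_0$ with the epigraph of a convex Lipschitz function $u$ on $\R^d$ that satisfies \eqref{model} in a ball $\Om$ centred at $o$. Moreover,
\begin{equation}\label{density}
\varphi(x)=c_q\,(1+\|Du(x)\|^2)^{\frac{n+1}2}\,\frac{V_K(z)}{f(\nu_K(z))},\qquad z=(x,u(x)).
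\end{equation}
Suppose in addition that $\pa K$ is $C^1$ and that the positive $x_n$-axis is the inner normal at $z_0$. Then, for any $\ve>0$, one can achieve $\Lambda\leq(1+\ve)\tau_2/\tau_1$, and even $\Lambda\leq1+\ve$ if $f$ is continuous.
\end{lemma}

\begin{proof}
For small $\delta>0$, the lower boundary of $K$ over $B(o,2\delta)$ is the graph of a convex function. Let $u$ be the supremum of the affine functions that support it at points of $B(o,\delta)$. Then $u$ is convex and $L$-Lipschitz on $\R^d$ for some $L$. Its epigraph $\widetilde K$ contains $K$ and coincides with $K$ near $z_0$.

Let $E\subset B(o,\delta)$ be compact, and let $\omega$ be the image of $\pa u(E)$ under the map $p\mapsto(p,-1)/\sqrt{1+\|p\|^2}$. A change of variables and \eqref{problem} give
\[
\mu_u(E)=\int_\omega|v_n|^{-n}\,d\HH^{n-1}(v)=\int_\omega\frac{|v_n|^{-n}}{f(v)}\,dF_q(K,v).
\]
The unit vectors that are normal to $K$ at more than one point are those at which $h_K$ is not differentiable. They form a null set for $\HH^{n-1}$, hence also for $F_q(K,\cdot)$. When the last integral is written as an integral over $\nu_K^{-1}(\omega)$, only the graph over $E$ therefore contributes. This proves that $d\mu_u=\varphi\,dx$, with $\varphi$ as in \eqref{density}.

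Let $x$ be a point of differentiability of $u$ near $o$. We split the domain in \eqref{Vintegral} into $\widetilde K\setminus K$ and $T_z\setminus\widetilde K$. The first set has positive distance from $z_0$, so it contributes a positive continuous function of $x$. The second consists of the points $z+(y,t)$ with
\[
\langle Du(x),y\rangle\leq t<u(x+y)-u(x),
\]
and these satisfy $|t|\leq L\|y\|$. Its contribution thus lies between $s(1+L^2)^{-\frac{n+s}2}\LL u(x)$ and $s\LL u(x)$. This gives \eqref{model} in a small ball $\Om$.

Under the additional hypotheses, $L\to0$ as $\delta\to0$. The bounds on $\Lambda$ follow by choosing first $\delta$ and then $\Om$ small enough.
\end{proof}

The next lemma shows that $\LL u$ has a doubling property on the sections of any convex function $u$. No equation is assumed.

\begin{lemma}\label{doubling}
Let $v$ be convex and Lipschitz on $\R^d$, and suppose that $S=\{v<0\}$ is non-empty and bounded. If $v(x_0)\leq\frac12\min v$, then
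\[
\int_S\LL v\,dx\leq\frac{4d}q\,|S|\,\LL v(x_0).
\]
\end{lemma}

\begin{proof}
Write $v^+=\max\{v,0\}$, and for $x\in S$ put
\[
P(x)=\int_{\R^d}v^+(x+y)\,\|y\|^{-d-1-s}\,dy.
\]
As $\delta\to0$, the integral of $(v(y)-v(x))\|x-y\|^{-d-1-s}$ over $\{y:\|x-y\|>\delta\}$ increases to $\LL v(x)$. If we integrate it over $x\in S$, the pairs with $y\in S$ cancel by antisymmetry. Hence
\[
\int_S\LL v\,dx=\int_S\Big(P(x)+|v(x)|\int_{\R^d\setminus S}\|x-y\|^{-d-1-s}\,dy\Big)dx.
\]
Suppose that the ray from $x\in S$ in the unit direction $e$ leaves $S$ at distance $\rho$. By convexity, $v(x+re)\geq|v(x)|(r/\rho-1)$ for $r\geq\rho$, and so
\[
\int_\rho^\infty v(x+re)\,r^{-2-s}\,dr\geq\frac{|v(x)|}s\int_\rho^\infty r^{-2-s}\,dr.
\]
Integrating over $e$, we obtain $\int_S\LL v\,dx\leq2\int_SP\,dx$.

Every $x\in S$ can be written as $tx'+(1-t)x_0$ with $x'\in\pa S$ and $0\leq t<1$. Convexity of $v^+$ gives $v^+(x+y)\leq(1-t)v^+(x_0+\frac y{1-t})$, whence $P(x)\leq(1-t)^{-s}P(x_0)$. It follows that
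\[
\int_SP\,dx\leq d\,|S|\,P(x_0)\int_0^1t^{d-1}(1-t)^{-s}\,dt\leq\frac dq\,|S|\,P(x_0).
\]
Finally, $v(x_0-y)-2v(x_0)\geq0$ for all $y$. The second difference of $v$ at $x_0$ is thus at least $v(x_0+y)$, and it is also non-negative. Therefore $P(x_0)\leq2\LL v(x_0)$.
\end{proof}

With this lemma at hand, Caffarelli's argument \cite{Caf90a,Caf91} applies.

\begin{prop}\label{localization}
Let $u$ be a non-negative convex Lipschitz function on $\R^d$ satisfying \eqref{model}. If $\Sigma=\{u=0\}$ contains more than one point, then it has no exposed point in $\Om$.
\end{prop}

\begin{proof}
Suppose the contrary. We may assume that $o\in\Om$, $\Sigma\subset\{x_1\leq0\}$ and $\Sigma\cap\{x_1=0\}=\{o\}$. Choose $a>0$ so small that $\Sigma_a=\Sigma\cap\{x_1\geq-a\}$ is a compact subset of $\Om$ and contains a point $y$ with $y_1=-a$. For $\ve>0$, let
\[
v=u-\ve(x_1+a),\qquad S=\{v<0\}.
\]
The convex sets $\overline S$ decrease, as $\ve\to0$, to a subset of $\Sigma_a$. So for any $\eta\in(0,a)$ we can choose $\ve$ with $S\subset\Om\cap\{x_1<\eta\}$. Then $v(o)=-\ve a$ and $\min v\geq-2\ve a$.

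By John's theorem there is an affine map $T$ with $B(o,1)\subset TS\subset B(o,d)$. Put $w=(\ve a)^{-1}v\circ T^{-1}$. Let $\bar x$ be a minimum point of $v$, and let
\[
S'=\tfrac12\bar x+\tfrac12T^{-1}B(o,\tfrac12).
\]
We have $v\leq\frac12\min v$ on $S'$, and $|S'|\geq(4d)^{-d}|S|$. Since $\LL v=\LL u$ and $\mu_v=\mu_u$, Lemma~\ref{doubling} and \eqref{model} give $\mu_v(S)\leq C\mu_v(S')$ with $C=C(d,q,\Lambda)$. Equivalently, $\mu_w(TS)\leq C\mu_w(TS')$.

The set $TS'$ has distance at least $\frac14$ from $\pa(TS)$, and $w\geq-2$. So the subgradients of $w$ on $TS'$ have norm at most $8$, and $\mu_w(TS)$ is bounded independently of $\eta$. On the other hand, $y\in\overline S$ and $-\frac\eta ay\notin S$. Hence $\operatorname{dist}(To,\pa(TS))\leq2d\eta/a$. As $w(To)=-1$, this contradicts Alexandrov's estimate when $\eta$ is small.
\end{proof}

We turn to Proposition~\ref{holder}. For the Gaussian regularization $g$ at scale $\rho$ of an arbitrary positive measure, the inequality of Li and Yau \cite{LY} states that $\Delta\log g\geq-d/\rho^2$. When the measure is the Laplacian of a convex function, the factor $d$ can be dropped.

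\begin{lemma}\label{liyau}
Let $u$ be convex, Lipschitz and not affine. Then for all $x\in\R^d$ and $r,\rho>0$,
\[
\E\log m(x+r\xi,\rho)\geq\log m(x,\rho)-\frac{r^2}{2\rho^2}.
\]
\end{lemma}

\begin{proof}
Let $g=\tr B_\rho=m(\cdot,\rho)/\rho$. As $B_\rho$ is a Hessian, we have $\pa_ig=\sum_j\pa_j(B_\rho)_{ij}$ and $\Delta g=\sum_{i,j}\pa_i\pa_j(B_\rho)_{ij}$. Moving these derivatives onto the Gaussian density gives
\[
Dg(x)=\rho^{-1}\E\big[D^2u(x+\rho\xi)\xi\big],\qquad \Delta g=\rho^{-2}(\pa_\rho m-g).
\]
For a unit vector $e$, the Cauchy--Schwarz inequality and \eqref{gauss} yield
\[
\rho^2\langle Dg,e\rangle^2\leq\langle B_\rho e,e\rangle\,\pa_\rho m\leq g\,\pa_\rho m.
\]
Thus $\Delta\log g\geq-\rho^{-2}$, and $y\mapsto\log g(x+y)+\|y\|^2/(2d\rho^2)$ is subharmonic. Its mean with respect to the rotation invariant law of $r\xi$ is at least its value at $o$.
\end{proof}

In the rest of this section, $u$ is a convex Lipschitz function satisfying \eqref{model}, and $\Om'$ is an open ball whose closure lies in $\Om$. By \eqref{H}, after changing $\tau$ and $b$ but not $\Lambda$, we have
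\begin{equation}\label{modelH}
\tau(b+H)\leq\varphi\leq\Lambda\tau(b+H)\quad\text{almost everywhere in $\Om$}.
\end{equation}

\begin{lemma}\label{onescale}
Fix $\lambda\geq0$. As $r\to0$, we have uniformly for $x\in\Om'$
\[
\log\det B_r(x)\geq\E\log\big(\tau(b+H(x+r\xi))\big)+\frac13\log(1+3\lambda)-\lambda\,\frac{r\,\pa_rm(x,r)}{m(x,r)}-o(1).
\]
\end{lemma}

\begin{proof}
Let $G$ be the event $\{x+r\xi\in\Om\}$, and let $p$ be its probability. Write $B=B_r(x)$, and let $A$ be the density of the absolutely continuous part of $D^2u$, evaluated at $x+r\xi$. Almost surely on $G$ we have $\det A=\varphi(x+r\xi)>0$. In particular, $B$ is positive definite. Put
\[
\eta=\frac{B^{1/2}\xi}{\sqrt{\tr B}},\qquad Z=\|\eta\|^2.
\]
On $G$, the matrix $Q=B^{-1/2}AB^{-1/2}({\rm Id}+\lambda\,\eta\otimes\eta)$ has positive eigenvalues. The inequality $\log\det Q\leq\tr Q-d$ reads
\[
\log\det A-\log\det B+\log(1+\lambda Z)\leq\tr(B^{-1}A)+\lambda\frac{\langle A\xi,\xi\rangle}{\tr B}-d.
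\]
We integrate over $G$ and use \eqref{gauss} and \eqref{modelH}. Writing $Y=\log(\det B/(\tau b))$, we get
\begin{equation}\label{pY}
pY\geq\E\Big[1_G\log\Big(1+\frac{H(x+r\xi)}b\Big)\Big]+\E\big[1_G\log(1+\lambda Z)\big]-\lambda\frac{r\,\pa_rm}m-(1-p)d.
\end{equation}

Now $p\to1$ uniformly in $x\in\Om'$. The case $\lambda=0$ of \eqref{pY} shows that $Y$ is bounded below for small $r$, so $Y\geq pY-o(1)$. Removing the two factors $1_G$ changes the right-hand side by at most
\[
\E\big[(1-1_G)\big(H(x+r\xi)/b+\lambda\|\xi\|^2\big)\big].
\]
This tends to zero uniformly, by \eqref{Hlocal} and the decay of the Gaussian density.

It remains to estimate $\E\log(1+\lambda Z)$. The variable $Z$ is a convex combination of squares of standard Gaussian variables, so $\E Z=1$ and $\E Z^2\leq3$. By the Cauchy--Schwarz inequality,
\[
\E\log(1+\lambda Z)=\int_0^\lambda\E\frac Z{1+tZ}\,dt\geq\int_0^\lambda\frac{dt}{\E[Z(1+tZ)]}\geq\frac13\log(1+3\lambda).\qedhere
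\]
\end{proof}

We now average over scales. For $0<\beta\leq q$ and $R>0$, define the convex function
\[
U_R(x)=\int_0^1u_{Rt}(x)\,\beta t^{\beta-1}\,dt
\]
and the quantities
\[
I=\int_0^1m(x,Rt)\,t^{q-2}\,dt,\qquad J=\beta\int_0^1m(x,Rt)\,t^{\beta-2}\,dt,\qquad
\Gamma_\beta=\frac{e^{1/\beta}}{(1+3/\beta)^{1/3}}.
\]
The distributional Hessian of $U_R$ is the locally integrable function $\int_0^1B_{Rt}\,\beta t^{\beta-1}dt$, and its trace is $J/R$. Hence $I\leq J/\beta<\infty$ for almost all $x$.

\begin{lemma}\label{average}
Fix $0<\beta\leq q$. For almost all $x\in\Om'$,
\begin{equation}\label{key}
\varphi(x)\leq(1+o(1))\,\frac{\Lambda\Gamma_\beta}{1-s/12}\cdot\frac{m(x,R)+sI}J\cdot\det D^2U_R(x),
\end{equation}
where $o(1)$ does not depend on $x$ and tends to zero as $R\to0$.
\end{lemma}

\begin{proof}
Fix $x$ with $J<\infty$ and write $m(r)=m(x,r)$. Let $r$ be a random variable, independent of $\xi$, with density $\beta R^{-\beta}r^{\beta-1}$ on $(0,R)$. In this proof $\E$ also averages over $r$. We have
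\[
\E\log r=\log R-\frac1\beta,\qquad \E r^2=\frac{\beta R^2}{\beta+2}\leq\frac{R^2}3.
\]
Since $\log\det-\log\tr$ is concave, Jensen's inequality gives
\[
\log\det D^2U_R\geq\log\frac JR+\E\Big[\log\det B_r-\log\frac{m(r)}r\Big].
\]

Lemma~\ref{onescale} with $\lambda=0$ bounds $\det B_r$ from below. So $cr\leq m(r)\leq C$ for small $r$, with positive constants $c$ and $C$. Consequently,
\[
\E\Big[\log m(r)+\frac{rm'(r)}{\beta m(r)}\Big]=R^{-\beta}\int_0^R\big(r^\beta\log m(r)\big)'\,dr=\log m(R).
\]
Applying Lemma~\ref{onescale} with $\lambda=1/\beta$, we therefore obtain
\begin{equation}\label{lower}
\det D^2U_R\geq(1-o(1))\,\frac{\tau J}{\Gamma_\beta\,m(R)}\,\exp\E\log\big(b+H(x+r\xi)\big).
\end{equation}

To estimate the last factor, put
\[
F=b+\int_R^\infty m(\rho)\rho^{-1-s}\,d\rho.
\]
We keep only the scales $\rho>R$ in the definition of $H$. The geometric mean $X\mapsto\exp\E\log X$ is concave and homogeneous of degree one, hence superadditive. Together with Lemma~\ref{liyau}, this gives
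\begin{align*}
\exp\E\log\big(b+H(x+r\xi)\big)
&\geq b+\int_R^\infty\exp\big(\E\log m(x+r\xi,\rho)\big)\rho^{-1-s}\,d\rho\\
&\geq b+\int_R^\infty m(\rho)\Big(1-\frac{R^2}{6\rho^2}\Big)\rho^{-1-s}\,d\rho
\geq\Big(1-\frac s{12}\Big)F.
\end{align*}
The last step is Chebyshev's integral inequality: $m$ is non-decreasing, while $R^2/\rho^2$ is decreasing and has mean $s/(2+s)$ with respect to the normalized measure $\rho^{-1-s}d\rho$ on $(R,\infty)$.

Finally, $b+H(x)=F+R^{-s}I$ and $F\geq m(R)R^{-s}/s$. So \eqref{modelH} gives
\[
\varphi(x)\leq\Lambda\tau F\,\frac{m(R)+sI}{m(R)}.
\]
Combining these estimates with \eqref{lower} proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{holder}]
Fix concentric open balls $\Om''\Subset\Om'\Subset\Om$. The proof has three steps.

\medskip
\textit{Step 1. There are $\alpha\in(0,1)$ and $\beta\in(0,q]$, depending only on $q$ and $\Lambda$, and $\ve,R_0\in(0,1)$ with the following property. For $0<R<R_0$, we have}
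\begin{equation}\label{subsolution}
\det D^2U_R(x)\geq(1+3\ve)^d\varphi(x)
\end{equation}
\textit{at almost every $x\in\Om'$ that satisfies}
\begin{equation}\label{slow}
R\,m(x,R)<(1+\alpha)\big(u_R(x)-u(x)\big).
\end{equation}

The function $t\mapsto m(x,Rt)/m(x,R)$, $0<t\leq1$, is the distribution function of a random variable $\sigma$ with values in $[0,1]$. Condition \eqref{slow} says that
\[
\E\sigma=1-\frac{u_R(x)-u(x)}{R\,m(x,R)}<\frac\alpha{1+\alpha}.
\]
By Tonelli's theorem and Jensen's inequality,
\begin{equation}\label{J}
\frac J{m(x,R)}=\frac\beta{1-\beta}\big(\E\sigma^{\beta-1}-1\big)\geq\frac\beta{1-\beta}\Big(\Big(1+\frac1\alpha\Big)^{1-\beta}-1\Big).
\end{equation}
In view of Lemma~\ref{average}, it suffices to choose $\alpha$ and $\beta$ so that \eqref{J} implies
\begin{equation}\label{goal}
\frac{\Lambda\Gamma_\beta}{1-s/12}\cdot\frac{m(x,R)+sI}J\leq0.998.
\end{equation}

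For general $q$ and $\Lambda$, take $\beta=q/2$. Splitting the integral $I$ at $\delta\in(0,1)$ gives $sI\leq\delta^\beta J/\beta+\delta^{-s}m(x,R)$. Hence
\[
\frac{m(x,R)+sI}J\leq\frac{\delta^\beta}\beta+(1+\delta^{-s})\frac{m(x,R)}J.
\]
The right-hand side of \eqref{J} tends to infinity as $\alpha\to0$. So \eqref{goal} holds if we choose first $\delta$ and then $\alpha$ small, in terms of $q$ and $\Lambda$ only.

If $q\geq9/10$ and $\Lambda\leq1.005$, take $\beta=9/10$ and $\alpha=5/49$. Since $(19/15)^{10}<10.7$, inequality \eqref{J} gives
\[
\frac J{m(x,R)}\geq9\,(10.8^{1/10}-1)>\frac{12}5.
\]
Also $sI\leq sJ/\beta\leq J/9$. From $e^{10/9}<3.038$ and $(13/3)^{1/3}>1.63$ we get $\Gamma_\beta<1.864$. The left-hand side of \eqref{goal} is therefore at most
\[
1.005\cdot1.864\cdot\frac{120}{119}\cdot\Big(\frac5{12}+\frac19\Big)<0.998.
\]

\medskip
\textit{Step 2. There is $M$ such that}
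\begin{equation}\label{growth}
U_R(x_0)-u(x_0)\leq MR^{1+\alpha}\quad\text{\textit{for $x_0\in\Om''$ and $0<R\leq1$.}}
\end{equation}

Set $U_0=u$. As $u$ is Lipschitz, $U_R-u\leq C_0R$ for some constant $C_0$. By strict convexity and compactness, there is $c_0>0$ such that $u-\ell\geq c_0$ on $\pa\Om'$ for every affine function $\ell$ supporting $u$ at a point of $\overline{\Om''}$. Choose $M$ so large that
\[
(C_0/M)^{1/\alpha}<\min\{R_0,\ \ve c_0/C_0\}.
\]

Suppose that \eqref{growth} fails at some $x_0$, and let $\ell$ support $u$ at $x_0$. The continuous function
\[
\Phi(x,R)=U_R(x)-u(x)-MR^{1+\alpha}-\ve\big(u(x)-\ell(x)\big)
\]
then has a positive maximum on $\overline{\Om'}\times[0,1]$. Let it be attained at $(x_*,R)$. Positivity forces $0<R<(C_0/M)^{1/\alpha}$ and $\ve(u-\ell)(x_*)<C_0R$. Thus $R<R_0$ and $x_*\in\Om'$.

We claim that \eqref{slow} holds at $x_*$. Write $k(r)=U_r(x_*)-u(x_*)$ and $\psi(r)=u_r(x_*)-u(x_*)$. Then $r^\beta k(r)=\beta\int_0^r\psi(t)t^{\beta-1}dt$, so $k$ is smooth for $r>0$ and $\beta\psi=\beta k+rk'$. With $a=MR^{1+\alpha}$, positivity and maximality in the second variable give
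\[
k(R)>a,\qquad Rk'(R)=(1+\alpha)a,\qquad R^2k''(R)\leq\alpha(1+\alpha)a.
\]
It follows that
\[
\beta R\psi'(R)=(1+\beta)Rk'(R)+R^2k''(R)\leq(1+\alpha)(1+\alpha+\beta)a<(1+\alpha)\beta\psi(R),
\]
which is the claim. Both sides of \eqref{slow} are continuous in $x$. By Step~1, inequality \eqref{subsolution} holds almost everywhere in a neighbourhood $W\subset\Om'$ of $x_*$.

Let $\ell_*$ support $u$ at $x_*$, and put $w=\Phi(\cdot,R)-\ve(u-\ell_*)$. By strict convexity, $x_*$ is the only maximum point of $w$ on $\overline{\Om'}$. So for small $\delta>0$, the non-empty open set
\[
E=\{x\in\Om':w(x)>w(x_*)-\delta\}
\]
has its closure in $W$. The function $w$ differs from $U_R-(1+2\ve)u$ by an affine function. Hence \eqref{subsolution} and facts (a) and (b) of Section~\ref{sec-prelim} give
\[
(1+3\ve)^d\mu_u(E)\leq\mu_{U_R}(E)\leq(1+2\ve)^d\mu_u(E).
\]
This is impossible, because $0<\mu_u(E)<\infty$.

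\medskip
\textit{Step 3. Conclusion.}

Let $\ell$ support $u$ at $x_0\in\Om''$. The left-hand side of \eqref{growth} is the mean of the non-negative convex function $u-\ell$ with respect to a probability density that is at least $cR^{-d}$ on $B(x_0,R)$, where $c=c(d,\beta)>0$. A convex function does not exceed, at the centre of a ball, its mean over that ball. Therefore
\[
0\leq u-\ell\leq CMR^{1+\alpha}\quad\text{on $B(x_0,R/2)$}
\]
for all $R\leq1$, with $C$ independent of $x_0$ and $R$. This implies that $u\in C^{1,\alpha}(\Om'')$.
\end{proof}

\section{Proof of Theorem~\ref{main} (i) and (ii)}\label{sec-low}

\begin{proof}[Proof of Theorem~\ref{main} (i) and (ii)]
\emph{Claim (i).} Suppose that a supporting hyperplane $\Pi$ meets $K$ in more than one point. Let $z_0$ be an exposed point of the compact convex set $K\cap\Pi$, and apply Lemma~\ref{transfer} at $z_0$. The $x_n$-axis meets the interior of $K$, so $\Pi$ is the graph of an affine function $\ell$ that supports $u$ at $o$. The function $u-\ell$ is non-negative and satisfies \eqref{model}. Its zero set is convex and agrees near $o$ with the projection of $K\cap\Pi$. This set therefore contains more than one point and has $o$ as an exposed point, contrary to Proposition~\ref{localization}.

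\emph{Claim (ii).} By Claim (i), the functions provided by Lemma~\ref{transfer} are strictly convex near $o$. Proposition~\ref{holder} shows that $\pa K$ is $C^1$. Knowing this, we apply Lemma~\ref{transfer} again at each boundary point, now with $\Lambda=2\tau_2/\tau_1$. Proposition~\ref{holder} then gives an exponent $\alpha$ that depends only on $q$ and $\tau_2/\tau_1$.
\end{proof}

\begin{example}\label{lens}
For $n\geq3$ there is a convex body $K$ whose boundary is not $C^1$, although $F_0(K,\cdot)$ has a density lying between positive constants.
\end{example}

Indeed, let $K$ be the intersection of the closed unit balls centred at $(o,\pm a)\in\R^d\times\R$, where $0<a<1$. It has an edge in the hyperplane $x_n=0$. For $v=(v',v_n)\in S^{n-1}$,
\[
h_K(v)=\begin{cases}1-a|v_n|&\text{if $|v_n|\geq a$,}\\ \sqrt{1-a^2}\,\|v'\|&\text{if $|v_n|\leq a$.}\end{cases}
\]
This function is $C^{1,1}$. So $S_{n-2}(K,\cdot)$ has a density, proportional to the $(n-2)$th elementary symmetric function of the principal radii of curvature. Where $|v_n|>a$, all the radii equal $1$. Where $|v_n|<a$, one radius vanishes and the other $n-2$ lie in $[\sqrt{1-a^2},1]$. The density is thus bounded above and away from zero.

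\section{Proofs of Theorem~\ref{main} (iii) and Corollary~\ref{Lp}}\label{sec-high}

We need the familiar fact that the fractional mean curvature loses about $1+s$ derivatives. We include a short proof of the form used here.

\begin{lemma}\label{Vregular}
Let $\pa K$ be of class $C^{1+\theta}$, where $\theta>s$ is not an integer. Then $V_K\in C^{\theta'}(\pa K)$ for every non-integer $\theta'$ with $0<\theta'<\theta-s$.
\end{lemma}

\begin{proof}
We may assume that $\theta'=\theta-\eta$ with $s<\eta<\min\{1,\theta\}$. Near a given boundary point, write $K$ as the epigraph of a function $u$ with $\|Du\|\leq\frac12$. For small $\delta>0$, let $\chi$ be a smooth even function that equals $1$ on $[-\delta,\delta]$ and vanishes outside $[-2\delta,2\delta]$. Put $\zeta(y,t)=\chi(\|y\|)\chi(t)$ for $(y,t)\in\R^d\times\R$. We split the kernel in \eqref{Vintegral} by means of $\zeta(X-z)$.

The function $\Psi(X)=s(1-\zeta(X))\|X\|^{-n-s}$ is smooth, even and integrable. Its contribution is
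\[
\frac12\int_{\R^n}\Psi\,dX-\int_K\Psi(X-z)\,dX,
\]
which is a smooth function of $z\in\R^n$.

Let $\Theta$ be a primitive of $s(1+p^2)^{-(n+s)/2}$. At $z=(x,u(x))$, the remaining contribution is
\begin{equation}\label{near}
\int_{S^{d-1}}\int_0^{2\delta}\frac{\chi(r)}{r^{1+s}}\Big[\Theta\Big(\int_0^1\pa_eu(x+tre)\,dt\Big)-\Theta\big(\pa_eu(x)\big)\Big]\,dr\,de.
\end{equation}
As functions of $x$, the two arguments of $\Theta$ are bounded in $C^\theta$, and their difference has norm at most $Cr^\eta$ in $C^{\theta-\eta}$. Since $(\Theta(p)-\Theta(p'))/(p-p')$ is smooth, the bracket also has norm at most $Cr^\eta$ in $C^{\theta-\eta}$. As $\eta>s$, the integral \eqref{near} defines a function of class $C^{\theta'}$.
\end{proof}

\begin{prop}\label{bootstrap}
Let $0<q<1$, and let $K$ solve \eqref{problem} with $f\in C^{k,\gamma}$, where $k\geq0$ and $0<\gamma<1$. If $\pa K$ is $C^{1,\alpha}$ for some $\alpha\in(s,1)$, then $\pa K$ is $C^{k+2,\gamma}$ and has positive Gauss curvature, and $h_K\in C^{k+2,\gamma}(S^{n-1})$.
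\end{prop}

\begin{proof}
Write $\pa K$ locally as the graph of $u$, as in Lemma~\ref{transfer}. The function $u$ is strictly convex near $o$ by Theorem~\ref{main}~(i). By Lemma~\ref{Vregular}, the positive function $\varphi$ in \eqref{density} is H\"older continuous. Fact (d) of Section~\ref{sec-prelim} shows that $\pa K$ is $C^{2+\theta}$ for some $\theta\in(0,1)$. The Gauss curvature is positive because $\varphi>0$.

Suppose now that $\pa K$ is $C^{2+\theta}$ for a non-integer $\theta>0$. Let $\theta'>0$ be a non-integer with $\theta'<\theta+q$ and $\theta'\leq k+\gamma$. Lemma~\ref{Vregular} and \eqref{density} give $\varphi\in C^{\theta'}$, so $\pa K$ is $C^{2+\theta'}$ by fact (d). After finitely many steps we reach $\theta'=k+\gamma$. The inverse of the Gauss map is then $C^{k+1,\gamma}$, and it is the gradient of $h_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (iii)]
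By Claims (i) and (ii), $K$ is strictly convex and $\pa K$ is $C^1$. Since $f$ is continuous, Lemma~\ref{transfer} applies at every boundary point with $\Lambda=1.005$. Proposition~\ref{holder} shows that $\pa K$ is $C^{1,\alpha}$ with $\alpha=\frac5{49}>\frac1{10}\geq s$. Proposition~\ref{bootstrap} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Lp}]
The body $K$ solves \eqref{problem} with density $fh_K^{p-1}$, and $h_K$ is positive and Lipschitz on $S^{n-1}$. The first statement thus follows from Theorem~\ref{main}~(i) and (ii).

Under the further hypotheses, the density is $C^{0,\gamma}$. If it is $C^{j,\gamma}$ for some $j\leq k$, then Theorem~\ref{main}~(iii) and Proposition~\ref{bootstrap} give $h_K\in C^{j+2,\gamma}$, so the density is $C^{\min\{j+2,k\},\gamma}$. By induction it is $C^{k,\gamma}$, and Theorem~\ref{main}~(iii) gives the second statement.
\end{proof}

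\end{document}
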